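\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newcommand{\GN}{G_{\rm N}}
\newcommand{\gb}{\overline{g}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\dd}{\text{d}}
\newcommand{\rs}{r_{\rm s}}

\title{Closed form tails and memories from arbitrary sources in de Sitter spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the tail of the massless scalar retarded Green's function in perturbed de Sitter spacetime, at first order in the perturbation, for an arbitrary conserved stress tensor and any two timelike separated points. It is given in closed form by the energy inside the sphere where the two light cones meet, together with the stress on that sphere. At late times it depends on the source only through its ten de Sitter charges, however the source moves or radiates. The amplification previously found at null infinity turns out to be a Lorentz factor. We also obtain an exact balance law for the permanent memory of a field that settles down. It shows that gravitational waves, which leave no trace in the first order tail, add to the memory at second order through the energy they carry across the horizon. The late time formula extends to all even dimensions above four.
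\end{abstract}

\section{Introduction}

In de Sitter spacetime, part of a massless scalar signal lags behind the light cone and never fades. The tail of the retarded Green's function is the constant $H^2/4\pi$ \cite{BHP}, so a passing pulse shifts the field permanently. Gravitational waves share this tail, and with it a memory effect that has no flat spacetime counterpart \cite{Chu16}. Since memory in flat spacetime receives important nonlinear corrections \cite{Christodoulou}, one would like to know how the tail-induced memory responds to the gravity of matter. Chu, Ismail and Liu (CIL) \cite{CIL} took this up for a quasi-static mass distribution of total mass $M$. Keeping the leading terms of a late time expansion, they found that the tail gains the constant $\GN MH^3/2\pi$ at timelike infinity, and that the higher mass multipoles drop out at that accuracy. At null infinity they found the monopole to be amplified by $v/(2u)$, where $u$ and $v$ are the retarded and advanced times. They left open the origin of this factor, its bearing on perturbation theory, the signal at intermediate times, and the case of dynamical sources.

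Tails in asymptotically flat spacetimes go back to DeWitt and DeWitt \cite{DeWitt} and Price \cite{Price}. Poisson \cite{Poisson} showed that, for a weak stationary source of any shape, the late time tail is governed by the total mass. Chu and Starkman \cite{ChuStarkman} gave the general integral representation we shall start from, and Copi, Pasmatsiou and Starkman \cite{CPS} studied the tail signal of a static spherical body. Vacuum perturbations of Minkowski spacetime are known to produce no scalar tail at linear order \cite{Harte,Cheung}. With a positive cosmological constant, most work concerns exact black hole backgrounds. Brady and collaborators \cite{BCKL,BCLP} found a constant monopole and exponentially decaying higher multipoles. Bony and H\"afner \cite{BonyHafner} proved a resonance expansion, and Dyatlov \cite{Dyatlov} obtained the final constant for slowly rotating Kerr--de Sitter. More recently, Hintz and Xie \cite{HintzXie} showed that the quasinormal modes of small black holes approach those of de Sitter, and Arnaudo and Withers \cite{AW} summed such modes to recover Price's law. Prokopec and Reska \cite{PR} had earlier computed the effect of a small black hole on the momentum space propagator. (See \cite{BGJK} for tails in homogeneous cosmologies.) All of these de Sitter results assume a source that is stationary or at rest in the Hubble flow.

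In this paper we remove both the restriction on the source and the late time expansion. Let $x$ lie a proper time $\tau$ to the future of $x'$. Their light cones meet on a sphere $S$ of radius $L=\tanh[H\tau/2]/H$. For any conserved stress tensor, and any solution of the linearized Einstein's equations it sources, we will show that up to first order
\begin{align}
\label{Main}
G[x,x'] = \frac{H^2}{4\pi} + \frac{\GN m}{4\pi L^3}\left(3H^2L^2-1\right) + \frac{\GN}{2}\left(1-H^2L^2\right)(\rho-p).
\end{align}
Here $m$ is the Killing energy inside $S$, while $\rho$ and $p$ are the energy density and radial pressure averaged over $S$. All three are measured in the static frame of the geodesic joining $x'$ to $x$. To our knowledge eq.~\eqref{Main} is new, even for $H=0$. In \S\ref{Sec_Setup} we reduce the problem to a spherically symmetric one, and in \S\ref{Sec_Mink} we solve it about Minkowski spacetime. In \S\ref{Sec_dS} we derive eq.~\eqref{Main}, go beyond first order for the memory, and answer the questions of CIL listed above. Higher dimensions are treated in appendix \ref{App_Dim}.

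\section{Setup}
\label{Sec_Setup}

The scalar field obeys $\Box\Psi=0$ in the geometry
\begin{align}
g_{\mu\nu}=\gb_{\mu\nu}+h_{\mu\nu},\qquad \gb_{\mu\nu}=a^2\,\text{diag}[1,-1,-1,-1].
\end{align}
For de Sitter, $x^0=\eta<0$ and $a=-1/(H\eta)$. For Minkowski, $a=1$ and $H=0$. The perturbation $h_{\mu\nu}$ is any smooth solution of Einstein's equations with $\Lambda=3H^2$, linearized about $\gb_{\mu\nu}$, with a smooth conserved source $T_{\mu\nu}$. We impose no gauge or boundary condition, so incoming gravitational radiation is allowed. Compactly supported data on a slice $\Sigma$, with future unit normal $\widehat n$, evolve according to
\begin{align}
\label{Kirchhoff}
\Psi[x]=\int_\Sigma \dd V'\,\widehat n^{\alpha'}\left(G[x,x']\partial_{\alpha'}\Psi[x']-\Psi[x']\partial_{\alpha'}G[x,x']\right),
\end{align}
where the retarded Green's function satisfies $\sqrt{|g|}\,\Box G=\delta^{(4)}[x-x']$. We write $r=|\vec x|$, $r'=|\vec x'|$ and
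\begin{align}
\label{Invariants}
\Gamma\equiv(x^0-x'^0)^2-|\vec x-\vec x'|^2,\qquad Z\equiv\cosh[H\tau]=1+\frac{\Gamma}{2\eta\eta'} ,
\end{align}
the last equality holding in de Sitter. There, the background Green's function is \cite{BHP}
\begin{align}
\label{Gbar}
\Gb[x,x']=\frac{H^2}{4\pi}\,\Theta[\eta-\eta']\left(\delta[Z-1]+\Theta[Z-1]\right).
\end{align}
Writing $G=\Gb+\delta_1G$, the first order correction is \cite{ChuStarkman}
\begin{align}
\label{Born}
\delta_1G[x,x']=-\int\dd^4y\sqrt{|\gb|}\left(h^{\mu\nu}-\tfrac12\gb^{\mu\nu}h^\alpha{}_\alpha\right)\partial_\mu\Gb[x,y]\,\partial_\nu\Gb[y,x'] .
\end{align}
Our subject is the tail, so in eq.~\eqref{Born} we always take $x$ strictly inside the future light cone of $x'$.

\textbf{The Causal Diamond} \qquad Rather than centering the coordinates on the source, we center them on the geodesic through $x'$ and $x$. In its static patch,
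\begin{align}
\label{Static}
\dd\overline s^2=f\left(\dd t^2-\dd r_*^2\right)-\rs^2\dd\Omega^2,\qquad f=1-H^2\rs^2,\qquad \rs=\frac{\tanh[Hr_*]}{H},
\end{align}
so that $\partial_*\equiv\partial_{r_*}=f\partial_{\rs}$. Both points lie at $\rs=0$, with $x'$ at $t=0$ and $x$ at $t=\tau$. Define
\begin{align}
U\equiv t-r_*,\qquad W\equiv\tau-t-r_* .
\end{align}
The causal diamond of the two points is the region $U,W\geq0$, and lies inside the patch. Its edge $U=W=0$ is the sphere $S$, located at $t=r_*=\tau/2$ and $\rs=L$. Since $Z[y,x']=\sqrt f\cosh[Ht]$, eq.~\eqref{Gbar} becomes
\begin{align}
\label{GbarStatic}
\Gb_{x'}\equiv\Gb[y,x']=\frac1{4\pi}\left(\frac{\delta[U]}{\rs}+H^2\Theta[U]\right),\qquad
\Gb_{x}\equiv\Gb[x,y]=\frac1{4\pi}\left(\frac{\delta[W]}{\rs}+H^2\Theta[W]\right).
\end{align}
Equations \eqref{Static}--\eqref{GbarStatic} also hold for $H=0$, with $r_*=\rs$.

\textbf{Reduction to Spherical Symmetry} \qquad Three properties of eq.~\eqref{Born} allow us to do away with the shape of the source.

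First, $\Gb$ is locally constant off the light cone. The two gradients in eq.~\eqref{Born} are therefore supported on $W=0$ and on $U=0$. These cones cross transversally, so the product of the gradients is a well defined distribution supported on $S$.

Second, $\delta_1G$ is gauge invariant. Under $h\to h+\mathcal L_\zeta\gb$ it changes by $(\zeta[x]\cdot\partial_x+\zeta[x']\cdot\partial_{x'})\Gb[x,x']$, which vanishes because $\Gb$ is constant inside the cone.

Third, rotations about the geodesic are background isometries that fix both $x$ and $x'$. Rotating $h_{\mu\nu}$ thus leaves $\delta_1G[x,x']$ unchanged. As eq.~\eqref{Born} is linear in $h_{\mu\nu}$, we may replace $h_{\mu\nu}$ by its average over the rotation group. This average solves the linearized Einstein's equations with the averaged stress tensor. (Relating the geometry of such a diamond to the energy inside it is familiar from the first law of causal diamonds \cite{JV}.)

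A spherically symmetric perturbation may be brought to polar-areal form on the diamond. A smooth vector field proportional to $\rs\partial_{\rs}$ removes its angular part. A second one along $\partial_t$, found by integrating $h_{t\rs}$ outward from the center, removes the mixed part. To first order in $\psi$ and $m$, we are left with
\begin{align}
\label{PolarAreal}
\dd s^2=e^{2\psi}F\,\dd t^2-\frac{\dd\rs^2}{F}-\rs^2\dd\Omega^2,\qquad F=f-\frac{2\GN m[t,\rs]}{\rs}.
\end{align}
Whatever the time dependence, two of Einstein's equations for this metric are the radial equations
\begin{align}
\label{Einstein}
\partial_{\rs}m=4\pi\rs^2\rho,\qquad \partial_{\rs}\psi=\frac{4\pi\GN\rs(\rho+p)}{f},
\end{align}
where $\rho$ and $p$ are the angular averages of $T_{\widehat t\widehat t}$ and $T_{\widehat{r}\widehat{r}}$ in the orthonormal frame of eq.~\eqref{Static}. Smoothness at the center requires $m[t,0]=0$. Hence the Misner--Sharp mass \cite{MS} at $S$ is
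\begin{align}
\label{KillingEnergy}
m=\mathcal E[\xi]\equiv\int_B T_{\mu\nu}\,\xi^\mu\widehat n^\nu\,\dd V,\qquad \xi\equiv\partial_t .
\end{align}
Here $B$ is the ball $t=\tau/2$, $\rs\leq L$. Because $\xi$ is a Killing vector, any other spacelike ball bounded by $S$ will do.

On spherically symmetric functions, the metric \eqref{PolarAreal} enters the wave operator through a single combination:
\begin{align}
\label{n}
\sqrt{|g|}\,g^{tt}=\rs^2(1-n)\sin\vartheta,\qquad \sqrt{|g|}\,g^{**}=-\rs^2(1+n)\sin\vartheta,\qquad n\equiv\psi-\frac{2\GN m}{\rs f},
\end{align}
with $\vartheta$ the polar angle. Eq.~\eqref{Born} now reads
\begin{align}
\label{Reduced}
\delta_1G=-4\pi\int\dd t\,\dd r_*\,\rs^2\,n\left(\partial_t\Gb_x\,\partial_t\Gb_{x'}+\partial_*\Gb_x\,\partial_*\Gb_{x'}\right),
\end{align}
while eq.~\eqref{Einstein} gives
\begin{align}
\label{nPrime}
\partial_{\rs}n=-\frac{4\pi\GN\rs(\rho-p)}{f}+\frac{2\GN m\,(1-3H^2\rs^2)}{\rs^2f^2}.
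\end{align}

\section{Perturbed Minkowski Background}
\label{Sec_Mink}

It is instructive to evaluate eq.~\eqref{Reduced} first for $H=0$. Define
\begin{align}
\label{Delta}
\Delta\equiv\delta[U]\delta[W]=\tfrac12\,\delta[t-\tau/2]\,\delta[r_*-\tau/2],\qquad
\partial_*\Delta=-\delta'[U]\delta[W]-\delta[U]\delta'[W].
\end{align}
When we differentiate eq.~\eqref{GbarStatic}, the $\delta'[U]\delta'[W]$ terms cancel:
\begin{align}
(4\pi)^2\left(\partial_t\Gb_x\,\partial_t\Gb_{x'}+\partial_*\Gb_x\,\partial_*\Gb_{x'}\right)=-\frac{\partial_*\Delta}{\rs^3}+\frac{\Delta}{\rs^4}.
\end{align}
One integration by parts turns eq.~\eqref{Reduced} into $-\partial_{\rs}n/(8\pi\rs)$, evaluated on $S$. With eq.~\eqref{nPrime} and $L=\tau/2$,
\begin{align}
\label{FlatTail}
\delta_1G[x,x']=-\frac{2\GN m}{\pi\tau^3}+\frac{\GN}{2}(\rho-p).
\end{align}
From here on, $m$, $\rho$ and $p$ denote values on $S$.

\textbf{Late Times} \qquad Suppose $S$ lies in vacuum and surrounds the whole source. Since $\xi^\mu=(x-x')^\mu/\tau$, the total four-momentum $P_\mu$ is all that matters:
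\begin{align}
\label{FlatLate}
\delta_1G[x,x']=-\frac{2\GN}{\pi}\,\frac{P_\mu(x-x')^\mu}{\Gamma^2}.
\end{align}
In the rest frame this is $(\GN M/\pi)\,\partial_{x^0}(1/\Gamma)$. To resolve it into multipoles we use Heine's expansion in Legendre functions of the second kind, valid for $x^0-x'^0>r+r'$:
\begin{align}
\label{Heine}
\frac1\Gamma=\frac{2\pi}{rr'}\sum_{\ell,k}(-1)^\ell Q_\ell[z]\,Y_\ell^k[\widehat x]\overline Y_\ell^k[\widehat x'],\qquad z\equiv\frac{(x^0-x'^0)^2-r^2-r'^2}{2rr'} .
\end{align}
For large $z$ we have $Q_\ell[z]\approx\ell!/((2\ell+1)!!\,z^{\ell+1})$. At timelike infinity, therefore,
\begin{align}
\delta_1G\approx4\GN M\sum_{\ell,k}(-1)^{\ell+1}\frac{(2\ell+2)!!}{(2\ell+1)!!}\frac{(rr')^\ell}{(x^0-x'^0)^{2\ell+3}}\,Y_\ell^k[\widehat x]\overline Y_\ell^k[\widehat x'] .
\end{align}
At null infinity, with $r'=0$ and $u=x^0-x'^0-r$ fixed, $r\,\delta_1G\to-\GN M/(2\pi u^2)$. These are Poisson's results \cite{Poisson}, and we see that they do not require a stationary source.

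\section{Perturbed de Sitter Background}
\label{Sec_dS}

\subsection{Causal Diamond Method}

For $H>0$, eq.~\eqref{GbarStatic} and $\partial_*\rs=1-H^2\rs^2$ give
\begin{align}
4\pi\partial_t\Gb_{x'}&=\frac{\delta'[U]}{\rs}+H^2\delta[U], & 4\pi\partial_*\Gb_{x'}&=-\frac{\delta'[U]}{\rs}-\frac{\delta[U]}{\rs^2},\notag\\
4\pi\partial_t\Gb_{x}&=-\frac{\delta'[W]}{\rs}-H^2\delta[W], & 4\pi\partial_*\Gb_{x}&=-\frac{\delta'[W]}{\rs}-\frac{\delta[W]}{\rs^2}.
\end{align}
The most singular terms again cancel, leaving
\begin{align}
(4\pi)^2\left(\partial_t\Gb_x\,\partial_t\Gb_{x'}+\partial_*\Gb_x\,\partial_*\Gb_{x'}\right)=f\left(-\frac{\partial_*\Delta}{\rs^3}+\frac{1+H^2\rs^2}{\rs^4}\,\Delta\right).
\end{align}
Inserting this into eq.~\eqref{Reduced} and integrating by parts,
\begin{align}
\delta_1G=-\frac1{8\pi}\left(f\,\partial_{\rs}\frac{nf}{\rs}+\frac{nf(1+H^2\rs^2)}{\rs^2}\right)_{S}=-\left(\frac{f^2\,\partial_{\rs}n}{8\pi\rs}\right)_S .
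\end{align}
The terms with undifferentiated $n$ have cancelled. They had to, since $n$ can be shifted by reparametrizing $t$. Eq.~\eqref{nPrime} now yields eq.~\eqref{Main}. Using $HL=(Z-1)/\sinh[H\tau]$ and $H^2L^2=(Z-1)/(Z+1)$, we may also write it as
\begin{align}
\label{MainZ}
\delta_1G[x,x']=\frac{\GN H^3}{2\pi}\,\frac{Z-2}{(Z-1)^2}\,m\sinh[H\tau]+\frac{\GN(\rho-p)}{Z+1}.
\end{align}

Two checks are immediate. As $\tau\to0$ we have $m\to4\pi L^3\rho/3$, and the tail tends to $(12H^2+8\pi\GN T^\mu{}_\mu)/(48\pi)$, which is its Hadamard coincidence limit. Next, a source with constant $\rho=-p$ merely shifts $H^2$ by $8\pi\GN\rho/3$. For this source eq.~\eqref{Main} gives $\delta_1G=2\GN\rho/3$ at every $\tau$, which is the corresponding shift of $H^2/4\pi$.

\textbf{Early and Intermediate Times} \qquad As long as the diamond contains no matter, $\delta_1G=0$, whatever gravitational waves pass through it. Once $S$ begins to sweep across the source, eq.~\eqref{MainZ} records the energy already enclosed and the stress being crossed.

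For a point mass $M$ on a geodesic $y[s]$, we can be fully explicit. Let $s_1$ be the proper time at which it enters the future of $x'$, and $s_2$ the time at which it leaves the past of $x$. It passes through $B$ precisely when $\Delta s\equiv s_2-s_1>0$, and then $m=M\,\xi\cdot\dot y$. For the surface term, note that $\rho-p$ is the angular average of $-fT^{\mu\nu}\partial_\mu U\partial_\nu W$, and that the volume element is $(f/2)\,\dd U\dd W\dd A$. Since $\dot U>0>\dot W$,
\begin{align}
4\pi L^2(\rho-p)=-2M\int\dd s\,\delta[U]\delta[W]\,\dot U\dot W=2M\delta[\Delta s].
\end{align}
The complete first order tail is thus a sharp echo followed by a smooth signal:
\begin{align}
\label{PointMass}
\delta_1G=\frac{\GN MH^2}{2\pi}\left(\frac{\delta[\Delta s]}{Z-1}+\Theta[\Delta s]\,\frac{Z-2}{(Z-1)^2}\,(\xi\cdot\dot y)\,H\sinh[H\tau]\right).
\end{align}

\textbf{Late Times} \qquad Suppose the matter stays within $|\vec y|\leq b$ between the times $\eta'$ and $\eta$, and that
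\begin{align}
\label{Late}
\eta-\eta'>r+r'+2b .
\end{align}
Points of $S$ satisfy $|\vec x-\vec y|+|\vec y-\vec x'|=\eta-\eta'$, so $S$ misses the matter. Moreover, at a time slightly after $\eta'+r'+b$ the whole ball $|\vec y|\leq b$ lies inside the diamond. It follows that $\rho=p=0$ and that $m$ is the \emph{total} charge associated with $\xi$. Now $\xi$ is a linear combination of the ten de Sitter generators, with coefficients depending on $x$ and $x'$. We work these out in appendix \ref{App_Charges}, in terms of the energy $E$, momentum $\vec P$, angular momentum $\vec J$ and mass dipole $\vec D$ defined there. The outcome is
\begin{align}
\label{LateTail}
\delta_1G[x,x']&=\frac{\GN H^3}{2\pi}\,\frac{\Gamma-2\eta\eta'}{\Gamma^2}\,\mathcal N,\\
\label{N}
\mathcal N\equiv2\eta\eta'\,m\sinh[H\tau]&=E\left(\eta'^2-r'^2-\eta^2+r^2\right)-2\vec D\cdot(\vec x-\vec x')+2H\vec J\cdot(\vec x\times\vec x')\notag\\
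&\qquad+H\vec P\cdot\left((\eta^2-r^2)\,\vec x'-(\eta'^2-r'^2)\,\vec x\right).
\end{align}
No expansion in $\eta/\eta'$, $r/\eta'$ or $r'/\eta'$ has been made. Two sources with the same ten charges have identical first order tails throughout the region \eqref{Late}, even if one is a static sphere and the other a radiating binary.

Two features of eq.~\eqref{LateTail} are absent in flat spacetime. The correction changes sign at $Z=2$, that is, at $H\tau=\ln[2+\sqrt3]$, for every source of positive energy $m$. In addition, rotation contributes. On sub-horizon scales, with $a\approx1$, the $\vec J$ term is $-(2\GN H^2/\pi)\,\vec J\cdot(\vec x\times\vec x')/\Gamma^2$. It vanishes with the cosmological constant, in agreement with eq.~\eqref{FlatLate}.

\subsection{Horizon Balance Method}
\label{Sec_Balance}

We now give a second derivation of the permanent part of the signal, one that reaches beyond first order. Let the metric be arbitrary. Suppose the region visible to the observer is bounded by smooth null hypersurfaces $\mathcal H$ with compact cross sections: the cosmological horizon, and any black hole horizons. Let $\partial_U$ generate $\mathcal H$, with expansion $\theta$, so that $\partial_U\dd A=\theta\,\dd A$. Foliate the region by slices $\Sigma_U$ ending on $\mathcal H$, and define
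\begin{align}
q[U]\equiv\int_{\Sigma_U}\widehat n^\mu\partial_\mu\Psi\,\dd V .
\end{align}
The normal to $\mathcal H$ is also tangent to it. Gauss' theorem for the conserved current $\nabla^\mu\Psi$ therefore reads $\dd q/\dd U=-\oint\partial_U\Psi\,\dd A$, or
\begin{align}
\label{BalanceDiff}
\frac{\dd}{\dd U}\left(q[U]+\oint\Psi\,\dd A\right)=\oint\theta\,\Psi\,\dd A .
\end{align}
Let the initial data have charge $q$ and vanish near $\mathcal H$. We \emph{assume} that the system settles down as $U\to\infty$: the field tends to a constant $\Psi_\infty$ uniformly on $\mathcal H$, the charge $q[U]$ tends to zero, and the total horizon area tends to a finite $A_\infty>0$. Integrating eq.~\eqref{BalanceDiff} then gives the exact relation
\begin{align}
\label{Balance}
\Psi_\infty=\frac1{A_\infty}\left(q+\int_{\mathcal H}\theta\,\Psi\,\dd A\,\dd U\right).
\end{align}
The Green's function corresponds to $q=1$.

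\textbf{Stationary Sources} \qquad If the horizons do not expand, the memory is $q/A$, with $A$ their total area. For slowly rotating Kerr--de Sitter this is known: Theorem 1 of \cite{Dyatlov} proves exponential convergence, up to and across both horizons, to a constant whose coefficient is $1/A$. Eq.~\eqref{Balance} shows that the same rule holds for a source of any shape and strength, provided the field settles.

At first order the cosmological horizon shrinks by $8\pi\GN M/H$ \cite{GH}, so $1/A$ grows by $\GN MH^3/2\pi$. This is the $\tau\to\infty$ limit of eq.~\eqref{Main}, and it identifies the constant found by CIL with the first law of the de Sitter horizon. For spherical sources we may continue to the next order. With $\mu\equiv\GN MH$, the Schwarzschild--de Sitter horizon radii obey $H^2r_c^2=1-2\mu-2\mu^2+\mathcal O[\mu^3]$ and $H^2r_b^2=4\mu^2+\mathcal O[\mu^4]$. Thus
\begin{align}
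\frac{4\pi}{H^2}\,G_\infty=\begin{cases}1+2\mu+6\mu^2+\mathcal O[\mu^3]&\text{(star)},\\ 1+2\mu+2\mu^2+\mathcal O[\mu^3]&\text{(black hole)}.\end{cases}
\end{align}
The two have the same exterior geometry. Beyond first order in $M$, the charges of the source no longer determine the tail.

\textbf{Gravitational Waves} \qquad The $\theta$ term in eq.~\eqref{Balance} describes dynamical spacetimes. Take $h_{\mu\nu}$ to be a vacuum wave of amplitude $\epsilon$ at leading order, and let $T_{\mu\nu}=\mathcal O[\epsilon^2]$. We work order by order in $\epsilon$, assuming that the flux $\mathcal F$ below is integrable and that the expansion commutes with the late time limit. At zeroth order we take $U=t-r_*$, in the static patch of the geodesic from $x'$ to the observer's end point. The generators then have inaffinity $\kappa=H+\mathcal O[\epsilon]$, and obey Raychaudhuri's equation
\begin{align}
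\partial_U\theta=\kappa\theta-\tfrac12\theta^2-8\pi\GN\mathcal F,\qquad \mathcal F\equiv T_{UU}+\frac{\sigma_{AB}\sigma^{AB}}{8\pi\GN},
\end{align}
where $\sigma_{AB}=\mathcal O[\epsilon]$ is their shear. The homogeneous solution $e^{HU}$ is excluded because $A_\infty$ is finite. As for a black hole \cite{HH}, the expansion therefore starts at order $\epsilon^2$, where
\begin{align}
\theta[U]=8\pi\GN\int_U^\infty e^{-H(U'-U)}\mathcal F[U']\,\dd U' .
\end{align}
We may now use the unperturbed field $\Psi^{(0)}$ in the integral of eq.~\eqref{Balance}. Exchanging the order of integration,
\begin{align}
\label{BalanceFlux}
\Psi_\infty=\frac1{A_\infty}\left(q+8\pi\GN\int_{\mathcal H}\dd A\,\dd U\,\mathcal F[U]\int_{-\infty}^U e^{-H(U-U')}\Psi^{(0)}[U']\,\dd U'\right)+\mathcal O[\epsilon^3].
\end{align}
On the horizon, eq.~\eqref{GbarStatic} gives $\Gb_{x'}=(H/4\pi)(\delta[U]+H\Theta[U])$. For this field the inner integral is simply $(H/4\pi)\Theta[U]$. If a stationary remnant of mass $M_f=\mathcal O[\epsilon^2]$ is left behind, then $A_\infty=(4\pi/H^2)(1-2\GN M_fH)$ to this order, and
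\begin{align}
\label{GWMemory}
G_\infty=\frac{H^2}{4\pi}+\frac{\GN H^3}{2\pi}\left(M_f+\int_{U>0}\left(T_{UU}+\frac{\sigma_{AB}\sigma^{AB}}{8\pi\GN}\right)\dd A\,\dd U\right)+\mathcal O[\epsilon^3].
\end{align}
The remnant and the matter flux add up to the energy $m$ inside the horizon at $U=0$. We have thus recovered the $\tau\to\infty$ limit of eq.~\eqref{Main} for dynamical matter, by an independent argument. The shear term goes beyond eq.~\eqref{Main}. It is non-negative, it survives in vacuum, and it is the energy of the gravitational waves that cross the horizon after the direct scalar signal does. In this sense it is a scalar analog of Christodoulou's memory \cite{Christodoulou}.

\subsection{Behavior of the Scalar Field}

Consider data on the slice $\eta'$, and an observer for whom eq.~\eqref{Late} holds on their whole support. Up to first order, eq.~\eqref{Kirchhoff} becomes
\begin{align}
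\label{Field}
\Psi[x]=\frac{H^2q}{4\pi}+a[\eta']^2\int\dd^3\vec x'\left(\delta_1G\,\partial_{\eta'}\Psi-\Psi\,\partial_{\eta'}\delta_1G\right),
\end{align}
with $\delta_1G$ given by eq.~\eqref{LateTail} and $q$ computed in the perturbed metric. CIL found a contribution to the memory involving all the internal and external mass multipoles, which they called $\Psi^{(0,\chi)}$. It is the first order part of $H^2q/4\pi$. Once the data are described by their invariant charge $q$, no such multipoles appear.

For the source of CIL, centered so that its dipole vanishes, $E=M$ and the other nine charges are zero. Equations \eqref{Heine} and \eqref{LateTail} then give every multipole at all late times:
\begin{align}
\label{Multipoles}
\delta_1G=\GN MH^3\,\frac{\eta'^2-r'^2-\eta^2+r^2}{rr'}\sum_{\ell,k}(-1)^\ell\left(Q_\ell[z]+\frac{\eta\eta'}{rr'}Q_\ell'[z]\right)Y_\ell^k[\widehat x]\overline Y_\ell^k[\widehat x'].
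\end{align}

\textbf{Timelike infinity} \qquad For $\eta\to0$ and $r,r'\ll|\eta'|$, the leading term of each multipole in eq.~\eqref{Multipoles} is
\begin{align}
\delta_1G\approx2\GN MH^3\sum_{\ell,k}(-1)^\ell\frac{(2\ell)!!}{(2\ell+1)!!}\left(\frac{rr'}{\eta'^2}\right)^\ell Y_\ell^k[\widehat x]\overline Y_\ell^k[\widehat x'],
\end{align}
which is the result of CIL. An observer at a fixed proper distance from the source has $r\propto e^{-Ht}$, so the $\ell$th term decays as $e^{-\ell Ht}$ \cite{BCKL,BCLP}. More generally, for any source with $\vec D=0$, setting $\eta=0$ and $\vec x=0$ in eq.~\eqref{LateTail} gives $\GN EH^3/2\pi$ for every $x'$. The field then settles to $(H^2q/4\pi)(1+2\GN EH)$.

\textbf{Null infinity} \qquad Now let $\eta\to0$ at arbitrary $\vec x$. Then $Z\to\infty$, and eq.~\eqref{MainZ} reduces to
\begin{align}
\label{Scri}
\delta_1G=\frac{\GN H^3}{2\pi}\,m .
\end{align}
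This is the same law as at timelike infinity. The only difference is that $m$ is measured with respect to a different geodesic.

To compare with CIL, place a point mass at the origin and $x'$ on its worldline. The product $\xi\cdot\dot y$ is conserved, and at $x'$ the vector $\xi$ is the unit tangent of the geodesic heading for $x$. Hence $m=\gamma M$, where $\gamma$ is the Lorentz factor between that geodesic and the mass. With $u=-\eta'-r$ and $v=-\eta'+r$, eq.~\eqref{LateTail} gives
\begin{align}
\label{Gamma}
\delta_1G=\frac{\GN MH^3}{2\pi}\,\gamma,\qquad \gamma=\frac{\eta'^2+r^2}{\eta'^2-r^2}=\frac{v}{2u}+\frac{u}{2v}.
\end{align}
The amplification $v/(2u)$ is therefore the boost needed to travel from $x'$ to a point just behind the wave front. CIL give $1+v/(2u)$ in place of $\gamma$. Their additive constant is of the same size as the fractional error $\mathcal O[u/v]$ they quote, and it is absent from the exact expression. In appendix \ref{App_Check} we confirm eq.~\eqref{Gamma} by direct integration in their gauge.

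We can also say when this amplification threatens perturbation theory. The proper time delay of eq.~\eqref{PointMass} is here $\Delta s=H^{-1}\ln[-\eta'/r]$, so that $\gamma=\coth[H\Delta s]$. Relative to the zeroth order tail,
\begin{align}
\frac{\delta_1G}{H^2/4\pi}=2\GN MH\coth[H\Delta s]\leq2\GN MH+\frac{2\GN M}{\Delta s}.
\end{align}
However large $v/u$ becomes, the correction is small as long as $\GN MH\ll1$ and the delay greatly exceeds the Schwarzschild radius. For $H\Delta s\ll1$ we have $\delta_1G\approx\GN MH^2/(2\pi\Delta s)$. Its derivative with respect to the delay is $H^2$ times the flat spacetime radiation tail $-\GN M/(2\pi\Delta s^2)$ of \S\ref{Sec_Mink}. The amplified signal is the time integral of Price's tail, and it relaxes to the timelike infinity memory as $\gamma\to1$.

\section{Summary and Future Work}

We have obtained the first order tail of a massless scalar in de Sitter spacetime, eq.~\eqref{Main}, for arbitrary sources and at all times. The derivation rests on one observation: about the geodesic joining the two points, only the spherical average of the metric perturbation contributes, and Einstein's equations fix that average locally in time. At late times the tail depends only on ten conserved charges, eq.~\eqref{LateTail}. The memory at timelike infinity and the amplified signal at null infinity are two cases of the single formula \eqref{Scri}.

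For the permanent memory we went further. The balance law \eqref{Balance} is exact whenever the field settles down, and at second order it yields the gravitational wave contribution in eq.~\eqref{GWMemory}. We have not proved that the field settles on a general dynamical background. That assumption, needed in \S\ref{Sec_Balance}, plays no role in eq.~\eqref{Main}.

It would be interesting to find the second order tail at finite $\tau$, and to see whether a quasi-local mass of $S$ takes the place of $m$. The averaging argument should also simplify the electromagnetic and gravitational problems. There the Green's functions carry indices, so a few more harmonics of $h_{\mu\nu}$ survive. The nonlinear tail memory of gravitational waves themselves remains to be computed.

\appendix

\section{The Ten Charges}
\label{App_Charges}

In the coordinates of eq.~\eqref{Static}, $Z[y,x']=\sqrt f\cosh[Ht]$ and $Z[y,x]=\sqrt f\cosh[H(t-\tau)]$. Since $f\nabla^\mu t=\xi^\mu$, we have
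\begin{align}
\label{xi}
H\sinh[H\tau]\,\xi^\mu=Z[y,x]\,\nabla^\mu Z[y,x']-Z[y,x']\,\nabla^\mu Z[y,x],
\end{align}
with derivatives taken with respect to $y$. In the flat slicing, write $y=(\lambda,\vec y)$. Then eq.~\eqref{Invariants} gives $Z[y,x]=(2\eta)^{-1}\sum_ac_ae_a$, where
\begin{align}
(e_0,e_i,e_4)=\frac{(1,\;y_i,\;\lambda^2-\vec y^2)}{\lambda},\qquad (c_0,c_i,c_4)=(\eta^2-r^2,\;2x_i,\;1),
\end{align}
and $x_i$, $y_i$ are Cartesian components. Let $k_{ab}\equiv e_a\nabla e_b-e_b\nabla e_a$, and denote the dilatation by $\mathcal D\equiv\lambda\partial_\lambda+\vec y\cdot\vec\partial$. Direct computation gives
\begin{gather}
k_{04}=2H^2\mathcal D,\qquad k_{0i}=-H^2\partial_i,\qquad k_{ij}=-H^2(y_i\partial_j-y_j\partial_i),\notag\\
k_{i4}=H^2K_i,\qquad K_i\equiv2y_i\mathcal D+(\lambda^2-\vec y^2)\partial_i .
\end{gather}
Using the notation of eq.~\eqref{KillingEnergy}, we define
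\begin{align}
E\equiv-H\mathcal E[\mathcal D],\qquad P_i\equiv-\mathcal E[\partial_i],\qquad J_k\equiv-\epsilon_{kij}\mathcal E[y_i\partial_j],\qquad D_i\equiv-\frac H2\mathcal E[K_i].
\end{align}
For the source of CIL, $T_{\mu\nu}=\delta^0_\mu\delta^0_\nu\,\varrho[\vec y]/a$, these reduce to $E=\int\varrho\,\dd^3\vec y$, $\vec D=\int\varrho\,\vec y\,\dd^3\vec y$ and $\vec P=\vec J=0$. In general,
\begin{align}
\mathcal E[k_{04}]=-2HE,\qquad \mathcal E[k_{0i}]=H^2P_i,\qquad \mathcal E[k_{ij}]=H^2\epsilon_{ijk}J_k,\qquad \mathcal E[k_{i4}]=-2HD_i .
\end{align}
Eq.~\eqref{xi} now implies
\begin{align}
2\eta\eta'\,m\sinh[H\tau]=\frac1{2H}\sum_{a<b}(c_ac_b'-c_bc_a')\,\mathcal E[k_{ab}],
\end{align}
which is eq.~\eqref{N}. Substituting $(Z-2)/(Z-1)^2=2\eta\eta'(\Gamma-2\eta\eta')/\Gamma^2$ into eq.~\eqref{MainZ} gives eq.~\eqref{LateTail}.

\section{Position Spacetime Check at Null Infinity}
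\label{App_Check}

In the generalized de Donder gauge of \cite{CIL}, a point mass at the origin contributes only to the $00$ component of the trace-reversed perturbation. Eq.~\eqref{Born} becomes
\begin{align}
\delta_1G=4\GN M\int\dd\lambda\,\dd^3\vec y\;\frac{a[\lambda]}{|\vec y|}\,\partial_\lambda\Gb[x,y]\,\partial_\lambda\Gb[y,x'].
\end{align}
Set $\eta=0$, $\vec x'=0$, $\beta\equiv-\eta'>r$, $R_1\equiv|\vec y|$ and $R_2\equiv|\vec x-\vec y|$. Then $\partial_\lambda\Gb[x,y]=-(H^2/4\pi)\,\delta[\lambda+R_2]$, and the $\lambda$ integral leaves
\begin{align}
\delta_1G=-\frac{\GN MH^3}{4\pi^2}\int\frac{\dd^3\vec y}{R_1R_2}\left\{\left(1-\frac\beta{R_1}\right)\delta[\beta-R_1-R_2]+\frac{\beta R_2}{R_1}\,\delta'[\beta-R_1-R_2]\right\}.
\end{align}
In terms of $R_\pm\equiv R_1\pm R_2$, the measure is $\dd^3\vec y/(R_1R_2)=(\pi/r)\,\dd R_+\dd R_-$, with $|R_-|\leq r$. Integrating over $R_+$,
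\begin{align}
\delta_1G=-\frac{\GN MH^3}{4\pi r}\int_{-r}^r\dd R_-\left(1-\frac{2\beta^2}{(\beta+R_-)^2}\right)=\frac{\GN MH^3}{2\pi}\,\frac{\beta^2+r^2}{\beta^2-r^2},
\end{align}
in agreement with eq.~\eqref{Gamma}.

\section{Higher Even Dimensions}
\label{App_Dim}

Let the spacetime dimension $d\geq4$ be even. Denote the area of the unit $(d-2)$-sphere by $\Omega$, and that of the background horizon by $A_0=\Omega/H^{d-2}$. We show that, whenever $T_{\mu\nu}$ vanishes near $S$,
\begin{align}
\label{AllD}
\delta_1G=\frac{8\pi\GN m}{HA_0^2}\,\frac{d-1}{\sinh^{d-1}[H\tau]}\int_{-1}^Z(w^2-1)^{d/2-1}\,\dd w .
\end{align}
We set $H=1$ in the derivation.

\textbf{Reduction} \qquad The tail of $\Gb$ is again a constant \cite{Chu16}, and $\Gb$ is a finite sum of $\Theta[Z-1]$ and derivatives of $\delta[Z-1]$ with constant coefficients. The three properties of \S\ref{Sec_Setup} therefore continue to hold. Near $S$, the averaged metric has $F=f-16\pi\GN m/((d-2)\Omega\,\rs^{d-3})$ with constant $m$, and $\psi$ may be removed by reparametrizing $t$. The analog of eq.~\eqref{Reduced} is
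\begin{align}
\label{ReducedD}
\delta_1G=\frac{16\pi\GN m}{d-2}\int\dd t\,\dd r_*\,\frac{\rs}{f}\left(\partial_t\Gb_x\,\partial_t\Gb_{x'}+\partial_*\Gb_x\,\partial_*\Gb_{x'}\right)\equiv m\,c[\tau],
\end{align}
where $c$ does not depend on the source. We may thus determine $c$ using a small static spherical body of mass $M$ centered on $x'$.

\textbf{Differential Equation} \qquad Let $\partial_T$ be the static Killing vector of this body, acting on $x$. Its product with the unit tangent of the geodesic from $x'$ to $x$ is conserved, so $m=\gamma M=M\partial_T\tau$ at late times. Hence $\delta_1G=M\partial_T\Phi[\tau]$, with $\Phi'=c$. Inside the cone $\delta_1G$ solves the background wave equation, because the perturbed wave operator annihilates the constant $\Gb$. As $\partial_T$ commutes with $\Box$, the function $\Box\Phi=\sinh^{1-d}[\tau]\,\partial_\tau(\sinh^{d-1}[\tau]\,c)$ is constant. Therefore
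\begin{align}
\label{cGeneral}
c=\frac{1}{\sinh^{d-1}[\tau]}\left(C_1\int_{-1}^Z(w^2-1)^{d/2-1}\dd w+C_2\right).
\end{align}

\textbf{The Constant $C_2$} \qquad We have $Z[y,x']=\cosh U+\rs\sinh U$. Expressed through $\rs U$, the quantity $Z-1$ equals $\rs U$ plus a series in $\rs^{-2}$. Thus $\Gb_{x'}$ is a multiple of $\Theta[U]$ plus a finite sum $\sum_jb_j[\rs]\,\delta^{(j)}[U]$, where each $b_j$ is a polynomial in $1/\rs$ of order $\rs^{-j-1}$ at large $\rs$. The same holds for $\Gb_x$, with $W$ in place of $U$.

Assign weight $j+1$ to $\delta^{(j)}$, weight zero to $\Theta$, and to a rational function of $\rs$ its degree at infinity. Both Green's functions then have weight at most zero. Each of $\partial_t$ and $\partial_*$ raises the weight by at most one, so the integrand of eq.~\eqref{ReducedD} has weight at most one. Furthermore,
\begin{align}
\int\dd t\,\dd r_*\,\phi[\rs]\,\delta^{(j)}[U]\,\delta^{(l)}[W]=2^{-j-l-1}\left((f\partial_{\rs})^{j+l}\phi\right)_{\rs=L},
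\end{align}
so the integration lowers the weight by at least two. It follows that $c$ is a rational function of $L$ that decays at least as $1/L$ when continued to $L\to\infty$.

On the other hand, $\sinh\tau=2L/(1-L^2)$ and $Z+1=2/(1-L^2)$. In eq.~\eqref{cGeneral}, the $C_1$ term therefore decays as $1/L$, while the $C_2$ term grows as $L^{d-1}$. Hence $C_2=0$.

\textbf{The Constant $C_1$} \qquad By eq.~\eqref{cGeneral}, $\delta_1G$ tends to $MC_1/(d-1)$ at late times, uniformly up to the horizon, and its gradient tends to zero. The field thus settles at this order, and eq.~\eqref{BalanceDiff} with $\theta=0$ gives $G_\infty=1/A$. The zero of $F$ yields $A=A_0-8\pi\GN M$, so that $C_1=8\pi\GN(d-1)/A_0^2$. Restoring $H$ gives eq.~\eqref{AllD}.

For $d=4$ the integral in eq.~\eqref{AllD} equals $(Z+1)^2(Z-2)/3$, and we recover the first term of eq.~\eqref{MainZ}. For $H\tau\ll1$, the tail scales as $\GN mH^{d-4}/\tau^{d-1}$. In $d\geq6$ it therefore disappears as $H\to0$, consistent with the absence of first order tails around static masses in those dimensions \cite{BCR,Chu14}. A positive cosmological constant brings them back.

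\end{document}
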